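\documentclass[12pt]{article}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mLi}{\mathcal{L}_{\textup{irr}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

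\title{The Miyaoka-Yau inequality for hyperplane arrangements via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Borbon and Panov attached a quadratic form \(Q\) to each hyperplane arrangement in \(\CP^n\), and proved that \(Q \leq 0\) on the cone over its matroid polytope. The earlier proofs rest either on the theory of parabolic bundles or on the existence of a balanced Hermitian metric.

We give a short, self-contained proof by linear algebra that needs neither. The inequality is the leading term of a comparison between eigenvalues of sums of transpositions, acting on a tensor product of equations of the hyperplanes.
\end{abstract}

\section{Introduction}

Fix distinct hyperplanes \(H_1, \ldots, H_N\) in \(\CP^n\), and call this arrangement \(\mH\). Give them weights \(\ba = (a_1, \ldots, a_N) \in \R^N\), with total weight \(s = \sum_i a_i\). This note gives a new proof of a quadratic inequality on the weights due to de Borbon and Panov \cite{MY}, whose terminology we adopt.

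\medskip
\noindent\textbf{The quadratic form.}
Write \(\mL^{n-2}\) for the set of intersections \(H_i \cap H_j\) with \(i \neq j\). (When \(n=1\), the empty set counts as such an intersection.) An element of \(\mL^{n-2}\) is \emph{reducible} if it lies on exactly two of the hyperplanes, and \emph{irreducible} otherwise. The irreducible elements form the set \(\mLi^{n-2}\), and \(\sigma_i\) of them lie on \(H_i\). For \(L \in \mL^{n-2}\), put
\[
a_L = \frac{1}{2} \sum_{i \,|\, L \subset H_i} a_i \,, \qquad
\mu_L(\ba) =
\begin{cases}
a_L^2 & \text{if } L \text{ is irreducible,} \\
a_i a_j & \text{if } L = H_i \cap H_j \text{ is reducible.}
\end{cases}
\]
The quadratic form of \(\mH\) is
\begin{align}
Q(\ba) &= 2n s^2 - 4(n+1) \sum_{L \in \mL^{n-2}} \mu_L(\ba) \label{eq:Q1} \\
&= 4(n+1) \sum_{L \in \mLi^{n-2}} a_L^2 - 2(n+1) \sum_{i} (\sigma_i - 1) a_i^2 - 2s^2 \,. \label{eq:Q2}
\end{align}
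Both expressions appear in \cite{MY}. They agree because in each of them \(a_i^2\) has coefficient \(2n - (n+1)\sigma_i\), while \(2a_ia_j\) has coefficient \(-2\) or \(n-1\) according as \(H_i \cap H_j\) is reducible or irreducible.

\medskip
\noindent\textbf{The semistable cone.}
Call \(\mB \subset \mH\) a \emph{basis} if the equations of its members form a basis of \((\C^{n+1})^*\), and let \(\be_{\mB} \in \{0,1\}^N\) be its indicator vector. The convex combinations of these vectors make up the \emph{matroid polytope} \(P\). Their non-negative combinations make up the \emph{semistable cone} \(C\).

\subsection{Main result: semistable weights}

We prove the main theorem of \cite{MY} in its most general form.

\begin{theorem}[{\cite[Theorem 6.29]{MY}}]\label{thm:main}
Every \(\ba \in C\) satisfies \(Q(\ba) \leq 0\).
\end{theorem}

The hypothesis can also be given by linear inequalities.

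\begin{corollary}\label{cor:klt}
Suppose that the weights \(a_i\) are non-negative, that \(s = n+1\), and that
\begin{equation}\label{eq:lc}
\sum_{i \,|\, L \subset H_i} a_i \leq \codim L
\end{equation}
for every non-empty intersection \(L\) of members of \(\mH\). Then
\[
\sum_{L \in \mLi^{n-2}} a_L^2 - \frac{1}{2} \sum_{i} (\sigma_i - 1) a_i^2 - \frac{n+1}{2} \leq 0 \,.
\]
\end{corollary}

The case of positive weights and strict inequalities in \eqref{eq:lc} is the statement on klt Calabi-Yau arrangements, \cite[Theorem 1.1]{MY}.

\subsection{Sketch proof of Theorem \ref{thm:main}}

Take \(k\) bases, let \(\bb\) be the sum of their indicator vectors, and let \(u\) be the tensor product of all their equations. We act on \(u\) by \(\Delta = \sum (1 - \tau)\), where \(\tau\) runs over the transpositions of two factors. By Cramer's rule, \(u\) has a non-zero component with eigenvalue \(\binom{n+1}{2} k(k+1)\).

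On the other hand, \(\Delta u\) splits into one term for each \(L \in \mL^{n-2}\). That term only moves vectors lying in a \(2\)-dimensional space, and this bounds the eigenvalues involved by \(\mu_L(\bb) + b_L\). We deduce that
\[
\binom{n+1}{2} k(k+1) \leq \sum_{L \in \mL^{n-2}} \big( \mu_L(\bb) + b_L \big) \,.
\]
The quadratic part of this inequality is \(Q \leq 0\).

\subsection{Context: earlier proofs}

\noindent\textbf{Parabolic bundles.}
For \(n=2\), the inequality for klt Calabi-Yau weights is due to Panov \cite{panov}; for equal weights see also Langer \cite[Proposition 11.3.1]{langer}. The proof in \cite{MY} constructs a parabolic bundle on a resolution of \(\mH\), shows that it is stable, and applies Mochizuki's Bogomolov-Gieseker inequality.

\medskip
\noindent\textbf{Balanced metrics.}
The work closest to ours is the second, much shorter, proof of de Borbon and Panov \cite{dunkl}. For \(\ba\) in the interior of \(C\), they choose a Hermitian metric in which the weighted projections onto the normal lines \(H_i^{\perp}\) add up to a scalar. They then apply the frame-potential inequality at each \(L \in \mL^{n-2}\). The metric solves a non-linear equation, and its existence is quoted from the Kempf-Ness theorem and, for real weights, from \cite{klm}. Kroeker and Lund \cite{kl} treat equal weights by the same method. They use an approximately balanced metric, which they obtain from Barthe's theorem \cite{barthe} and also by a direct variational argument.

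From \cite{dunkl} we keep the plan of grouping pairs of hyperplanes by their intersection, and comparing one global identity with many bounds in rank two. Our simplification is to remove the existence problem. Any inner product serves in our argument, and the balanced metric is replaced by the projection of \(u\) to an eigenspace. No functional is minimized, and the boundary of \(C\), where a balanced metric need not exist, requires no separate treatment. The metric does give a further result in \cite{dunkl}, a description of the equality case by flat connections, which we do not address.

\medskip
\noindent\textbf{Classical ingredients.}
Our lemmas are classical, and we prove each of them in a few lines. Lemmas \ref{lem:det} and \ref{lem:two} are instances of Frobenius' formula for the eigenvalues of the sum of all transpositions (see \cite{ds}). The proofs we give are Sylvester's determinant identity \cite[\S 8.1]{fulton} and the usual bound on the least eigenvalue of a Johnson graph. Products of determinants are the standard witnesses of semistability for point configurations \cite[Chapter 11]{dolgachev}. The link between partitions into independent sets and the components of a product tensor is Gamas's theorem (see \cite{berget}). Lemma \ref{lem:greedy} and its proof are due to Edmonds \cite{edmonds}. To our knowledge, it is new that the Miyaoka-Yau inequality follows from these eigenvalues.

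\subsection{Outline}

Section \ref{sec:transp} contains the two eigenvalue calculations. Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:klt}. The proofs use no result from the references.

\section{Sums of transpositions}\label{sec:transp}

Let \(V\) be a complex vector space of dimension \(d\). Fix any basis of \(V\), and use it to define determinants and a Hermitian inner product on \(V^{\otimes m}\). Let \(\tau_{xy}\) be the operator on \(V^{\otimes m}\) that exchanges the factors in positions \(x\) and \(y\). For \(S \subset \{1, \ldots, m\}\), put
\[
\Delta_S = \sum_{x, y \in S, \,\, x < y} (1 - \tau_{xy}) \,, \qquad \Delta = \Delta_{\{1, \ldots, m\}} \,.
\]
Each \(\tau_{xy}\) is a unitary involution, so \(\Delta_S\) is self-adjoint. Conjugation by \(\tau_{xy}\) permutes the transpositions, so \(\Delta\) commutes with every \(\tau_{xy}\), and hence with every \(\Delta_S\).

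In Section \ref{sec:det} we exhibit one eigenvalue of \(\Delta\). In Section \ref{sec:two} we bound the eigenvalues that arise from only two vectors.

\subsection{Products of determinants}\label{sec:det}

Suppose that \(m = dk\), and divide the positions into \(k\) consecutive blocks of length \(d\). Define a linear function \(D\) on \(V^{\otimes m}\) by multiplying the determinants of the blocks:
\[
D(z_1 \otimes \cdots \otimes z_m) = \det(z_1, \ldots, z_d) \cdots \det(z_{m-d+1}, \ldots, z_m) \,.
\]

\begin{lemma}\label{lem:det}
We have \(D \circ \Delta = \lambda D\), where \(\lambda = \binom{d}{2} k(k+1)\).
\end{lemma}

\begin{proof}
An exchange inside a block changes the sign of \(D\). So the pairs inside one block contribute \(d(d-1) D\) to \(D \circ \Delta\).

Now take two blocks, whose vectors are the columns of the matrices \(Y\) and \(Z\). By Cramer's rule, replacing column \(x\) of \(Y\) by column \(y\) of \(Z\) gives the determinant \((\adj(Y) Z)_{xy}\), where \(\adj\) denotes the adjugate. Summing the product of the two determinants over the \(d^2\) exchanges between the blocks gives
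\[
\sum_{x, y} (\adj(Y) Z)_{xy} \, (\adj(Z) Y)_{yx}
= \tr \big( \adj(Y) Z \adj(Z) Y \big) = d \det Y \det Z \,.
\]
So a pair of blocks contributes \((d^2 - d) D\) as well. There are \(k\) blocks and \(\binom{k}{2}\) pairs of blocks, and \(d(d-1) \big( k + \binom{k}{2} \big) = \lambda\).
\end{proof}

\subsection{Products of two vectors}\label{sec:two}

\begin{lemma}\label{lem:two}
Let \(e, f \in V\) be linearly independent. A tensor product of \(p\) copies of \(e\) and \(q\) copies of \(f\), in any order, is a sum of eigenvectors of \(\Delta\) with eigenvalues at most \(pq + \min(p, q)\).
\end{lemma}

\begin{proof}
By symmetry, assume that \(p \leq q\). If \(p = 0\) then \(\Delta\) kills the product, so let \(p \geq 1\). For a set \(I\) of \(p\) positions, let \(t_I\) be the product with \(e\) in the positions of \(I\) and \(f\) elsewhere. The \(t_I\) are linearly independent. Only the \(pq\) exchanges of an \(e\) with an \(f\) move \(t_I\), so
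\[
\Delta t_I = pq \, t_I - \sum_{J \,:\, |I \cap J| = p-1} t_J \,.
\]
Let \(R\) be the matrix with rows indexed by the sets \(K\) of \(p-1\) positions, with \(R_{KI} = 1\) if \(K \subset I\) and \(R_{KI} = 0\) otherwise. The entry \((R^t R)_{IJ}\) equals \(p\) if \(I = J\), equals \(1\) if \(|I \cap J| = p-1\), and vanishes otherwise. Hence \(\Delta\) acts on the span of the \(t_I\) by the real symmetric matrix
\[
(pq + p) \Id - R^t R \,.
\]
Its eigenvalues are at most \(pq + p\), because \(R^t R\) is positive semidefinite.
\end{proof}

\section{The Miyaoka-Yau inequality}\label{sec:proof}

Section \ref{sec:key} treats sums of indicator vectors of bases, and Section \ref{sec:pfmain} passes to all of \(C\) by scaling. Section \ref{sec:pfcor} deals with the linear inequalities \eqref{eq:lc}. Throughout, \(V = (\C^{n+1})^*\), \(d = n+1\), and \(\ell_i \in V\) is a fixed equation of \(H_i\).

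\subsection{Key estimate}\label{sec:key}

\begin{proposition}\label{prop:key}
Let \(\bb = \be_{\mB_1} + \cdots + \be_{\mB_k}\), where \(k \geq 1\) and the bases \(\mB_j\) need not be distinct. Then
\begin{equation}\label{eq:key}
\binom{n+1}{2} k(k+1) \leq \sum_{L \in \mL^{n-2}} \big( \mu_L(\bb) + b_L \big) \,.
\end{equation}
\end{proposition}

\begin{proof}
List the equations of the members of \(\mB_1\), then those of \(\mB_2\), and so on. This gives a sequence \(u_1, \ldots, u_m\) of length \(m = dk\) in which \(\ell_i\) occurs \(b_i\) times. Put
\[
u = u_1 \otimes \cdots \otimes u_m \,.
\]
Every block is a basis of \(V\), so \(D(u) \neq 0\).

For \(L \in \mL^{n-2}\), let \(S(L)\) be the set of the \(2b_L\) positions \(x\) such that \(u_x\) vanishes on \(L\), and write \(\Delta_L = \Delta_{S(L)}\). The tensor \(u\) has two properties:
\begin{enumerate}
\item[(i)] \(\Delta u = \sum_L \Delta_L u\);
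\item[(ii)] for each \(L\), it is a sum of eigenvectors of \(\Delta_L\) with eigenvalues at most \(\mu_L(\bb) + b_L\).
\end{enumerate}

To see (i), take two positions \(x < y\). If \(u_x = u_y\), then \((1 - \tau_{xy}) u = 0\). Otherwise \(u_x\) and \(u_y\) define distinct hyperplanes, and exactly one set \(S(L)\) contains both \(x\) and \(y\).

To see (ii), write \(L = H_i \cap H_j\). Each \(u_x\) with \(x \in S(L)\) is a linear combination of \(\ell_i\) and \(\ell_j\). Expanding these factors writes \(u\) as a combination of products. Each product has, in the positions of \(S(L)\), some number \(p\) of copies of \(\ell_i\) and \(q = 2b_L - p\) copies of \(\ell_j\). Thus \(\min(p,q) \leq b_L\) and \(pq \leq b_L^2\). If \(L\) is reducible, there is nothing to expand, and \(pq = b_i b_j\). In both cases
\[
pq + \min(p,q) \leq \mu_L(\bb) + b_L \,.
\]
Lemma \ref{lem:two}, applied to the factors in \(S(L)\) with the others held fixed, gives (ii).

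Let \(\lambda\) be the left side of \eqref{eq:key}. Choose a polynomial \(\varphi\) that equals \(1\) at \(\lambda\) and vanishes at all other eigenvalues of \(\Delta\), and put \(w = \varphi(\Delta) u\). Then \(\Delta w = \lambda w\). Lemma \ref{lem:det} gives \(D(w) = \varphi(\lambda) D(u) \neq 0\), so \(w \neq 0\).

Since \(\varphi(\Delta)\) commutes with \(\Delta\) and with every \(\Delta_L\), properties (i) and (ii) pass from \(u\) to \(w\). The eigenspaces of each \(\Delta_L\) are orthogonal, so
\[
\lambda |w|^2 = \langle \Delta w, w \rangle = \sum_L \langle \Delta_L w, w \rangle
\leq \sum_L \big( \mu_L(\bb) + b_L \big) |w|^2 \,.
\]
Dividing by \(|w|^2\) gives \eqref{eq:key}.
\end{proof}

\begin{example}
The six lines through pairs of four general points of \(\CP^2\) split into two bases. With \(k = 2\) and \(\bb = (1, \ldots, 1)\), Lemma \ref{lem:det} gives the eigenvalue \(18\). Lemma \ref{lem:two} gives the bound \(3\) at each of the four triple points, and \(2\) at each of the three double points. These bounds add up to exactly \(18\).
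\end{example}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

A vector \(\bb\) as in Proposition \ref{prop:key} has total weight \((n+1)k\). By \eqref{eq:Q1} and \eqref{eq:key},
\begin{equation}\label{eq:linear}
\frac{Q(\bb)}{4(n+1)} = \binom{n+1}{2} k^2 - \sum_{L} \mu_L(\bb) \leq \sum_{L} b_L \,.
\end{equation}
Let \(\ba = \sum_{\mB} c_{\mB} \, \be_{\mB}\), with all \(c_{\mB} \geq 0\), be a non-zero point of \(C\). For \(t > 0\), apply \eqref{eq:linear} to \(\bb = \sum_{\mB} \lceil t c_{\mB} \rceil \, \be_{\mB}\) and divide by \(t^2\). As \(t \to \infty\), we have \(\bb / t \to \ba\). The left side of \eqref{eq:linear} is quadratic in \(\bb\) and the right side is linear, so in the limit \(Q(\ba) \leq 0\). \qed

\subsection{Proof of Corollary \ref{cor:klt}}\label{sec:pfcor}

When \(s = n+1\), Equation \eqref{eq:Q2} shows that the expression in the corollary equals \(Q(\ba) / (4(n+1))\). Since \(P \subset C\), the corollary follows from Theorem \ref{thm:main} and the next lemma.

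\begin{lemma}[Edmonds]\label{lem:greedy}
Under the hypotheses of Corollary \ref{cor:klt}, the vector \(\ba\) lies in \(P\).
\end{lemma}

\begin{proof}
A point outside a polytope is strictly separated from it by a linear function. So it suffices to find, for each \(\bc \in \R^N\), a basis \(\mB\) with \(\bc \cdot \be_{\mB} \geq \bc \cdot \ba\).

Relabel so that \(c_1 \geq \cdots \geq c_N\). Let \(r_j\) be the dimension of the span of \(\ell_1, \ldots, \ell_j\), with \(r_0 = 0\). Then \(a_1 + \cdots + a_j \leq r_j\). This follows from \eqref{eq:lc} for \(L = H_1 \cap \cdots \cap H_j\) if \(r_j \leq n\), and from \(s = n+1\) otherwise. In particular \(r_N = n+1 = s\), so \(\mB = \{H_j \,|\, r_j > r_{j-1}\}\) is a basis. Summation by parts gives
\[
\bc \cdot (\be_{\mB} - \ba) = \sum_{j=1}^{N-1} (c_j - c_{j+1}) (r_j - a_1 - \cdots - a_j) \geq 0 \,. \qedhere
\]
\end{proof}

\begin{thebibliography}{KLM09}

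\bibitem[Bar98]{barthe}
F. Barthe.
On a reverse form of the Brascamp-Lieb inequality.
\emph{Invent. Math.} 134 (1998), 335--361.

\bibitem[Ber09]{berget}
A. Berget.
A short proof of Gamas's theorem.
\emph{Linear Algebra Appl.} 430 (2009), 791--794.

\bibitem[dBP24]{MY}
M. de Borbon and D. Panov.
A Miyaoka-Yau inequality for hyperplane arrangements in \(\CP^n\).
arXiv:2411.09573, 2024.

\bibitem[dBP26]{dunkl}
M. de Borbon and D. Panov.
The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections.
arXiv:2601.15430, 2026.

\bibitem[Dol03]{dolgachev}
I. Dolgachev.
\emph{Lectures on Invariant Theory}.
Cambridge University Press, 2003.

\bibitem[DS81]{ds}
P. Diaconis and M. Shahshahani.
Generating a random permutation with random transpositions.
\emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem[Edm71]{edmonds}
J. Edmonds.
Matroids and the greedy algorithm.
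\emph{Math. Programming} 1 (1971), 127--136.

\bibitem[Ful97]{fulton}
W. Fulton.
\emph{Young Tableaux}.
Cambridge University Press, 1997.

\bibitem[KL26]{kl}
M. E. Kroeker and B. Lund.
Ordinary lines, point degrees, and matroid density.
arXiv:2610.21415, 2026.

\bibitem[KLM09]{klm}
M. Kapovich, B. Leeb, and J. Millson.
Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity.
\emph{J. Differential Geom.} 81 (2009), 297--354.

\bibitem[Lan03]{langer}
A. Langer.
Logarithmic orbifold Euler numbers of surfaces with applications.
\emph{Proc. London Math. Soc.} 86 (2003), 358--396.

\bibitem[Pan09]{panov}
D. Panov.
Polyhedral K\"ahler manifolds.
\emph{Geom. Topol.} 13 (2009), 2205--2252.

\end{thebibliography}

\end{document}
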